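\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Capacity}{\operatorname{Cap}}
\newcommand{\ccap}{\operatorname{cap}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Full packing dimension of elliptic measure]{Full packing dimension of elliptic measure: the optimal gauge and boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guill\'en-Mola found a domain in $\R^n$ all of whose elliptic measures have packing dimension $n$. We show that these measures can be made to vanish on all sets of $\sigma$-finite packing measure, for any prescribed gauge that is not $O(r^n)$, and that for $n\geq3$ a generic star-shaped domain has this property. We then determine the moduli of continuity of the boundary that allow packing dimension $n$: none if $n=2$, exactly those that are not log-H\"older if $n=3$, and exactly those that are not H\"older if $n\geq4$. In $\R^3$, the largest packing dimension of harmonic measure for the modulus $(\log(1/t))^{-\beta}$ is $2+1/(1+2\beta)$.
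\end{abstract}

\maketitle

\section{Introduction}

How widely can the harmonic measure $\omega_\Omega$ of a domain $\Omega\subset\R^n$ be spread? For a measure $\mu$, let $\dim_\HH\mu$ and $\dim_P\mu$ be the least Hausdorff and packing dimension of a Borel set of full measure. For Hausdorff dimension, the question is to find Bourgain's constant
$$
b_n\coloneqq n-\sup_{\Omega\subset\R^n}\dim_\HH\omega_\Omega .
$$

This paper concerns the packing side. A gauge is a nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0^+)=0$. Its packing premeasure is
$$
\PP_0^\varphi(E)\coloneqq\lim_{\delta\to0}\sup\Big\{\sum_i\varphi(2r_i): B(x_i,r_i)\text{ disjoint},\ x_i\in E,\ r_i\leq\delta\Big\},
$$
and $\PP^\varphi(E)$ is the infimum of $\sum_i\PP_0^\varphi(E_i)$ over countable covers of $E$. The gauges $r^s$ define packing dimension.

We also allow operators $L_A=-\divv(A\nabla\cdot)$ on bounded domains. The matrix $A$ is real, measurable, possibly nonsymmetric, and uniformly elliptic with some constant $\lambda\geq1$:
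$$
\langle A\xi,\xi\rangle\geq\lambda^{-1}|\xi|^2\quad\text{and}\quad |A\xi|\leq\lambda|\xi|\qquad\text{a.e., for all }\xi\in\R^n.
$$
The elliptic measure $\omega^x_{\Omega,A}$ represents the value at $x$ of Perron solutions; see \cite[Chapter 11]{HKM}. Its null sets do not depend on the pole $x$, which we usually omit.

Jones and Wolff \cite{JW} proved that $b_2=1$. For $n\geq3$ we have $0<b_n<1$ by the work of Bourgain \cite{Bou} and Wolff \cite{Wol}. Very recently, Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} showed that $b_n>1-e^{-2}$ in all dimensions.

For packing dimension, Housworth \cite{Hou} proved that harmonic measure of a simply connected planar domain is carried by a set of packing dimension $1$. Albert, Badger and Genschaw \cite[Challenge 7]{ABG} asked whether some dimension drop holds for all domains. Guill\'en-Mola \cite[Theorem 1.1]{GM} showed that it does not: for every $n\geq2$ there is a bounded domain with $\dim_P\omega_{\Omega,A}=n$ for all $A$. His domain is a ball with a Cantor set removed, and part of the measure lives on the outer sphere. This leaves open whether Housworth's theorem has an analogue for topological balls in space, and how regular a boundary must be to force a drop.

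Our first result shows that topology does not help when $n\geq3$. For continuous $f:\Sph\to[1,2]$, let
$$
\Omega_f\coloneqq\{t\xi:\xi\in\Sph,\ 0\leq t<f(\xi)\}.
$$
This domain is star-shaped, and a homeomorphism of $\R^n$ maps it onto a ball.

\begin{theorem}\label{thm:gauge}
Let $n\geq2$ and let $\varphi$ be a gauge with $\limsup_{r\to0}\varphi(r)/r^n=\infty$. There is a bounded domain $\Omega\subset\R^n$ such that, for all uniformly elliptic $A$, the measure $\omega_{\Omega,A}$ vanishes on every set of $\sigma$-finite $\PP^\varphi$-measure. If $n\geq3$, one can take $\Omega=\Omega_f$ for any $f$ in a residual subset of $C(\Sph,[1,2])$.
\end{theorem}

If $\varphi(r)=r^n\log(1/r)$ near $0$, then every set of packing dimension less than $n$ is null, so this contains the theorem of \cite{GM}. The condition on $\varphi$ is necessary, since otherwise every bounded set has finite $\PP^\varphi$-measure.

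We turn to regularity. A modulus is a continuous, concave, increasing function $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(0)=0$. Its H\"older and log-H\"older exponents are
$$
\alpha\coloneqq\liminf_{t\to0}\frac{\log(1/\sigma(t))}{\log(1/t)}\in[0,1],\qquad
\beta\coloneqq\liminf_{t\to0}\frac{\log(1/\sigma(t))}{\log\log(1/t)}\in[0,\infty].
$$
A bounded domain is \emph{of class $C^\sigma$} if each boundary point has a neighborhood, parametrized by a $C^1$ diffeomorphism $\Psi$ from an open subset of $\R^{n-1}\times\R$, in which
\begin{equation}\label{eq:chart}
\Psi(\xi,t)\in\Omega\iff t>\zeta(\xi),\qquad\text{where}\quad|\zeta(\xi)-\zeta(\xi')|\leq C_0\,\sigma(|\xi-\xi'|).
\end{equation}
This includes the usual local graph domains, and also $\Omega_f$ when $f$ has modulus $\sigma$.

\begin{theorem}\label{thm:threshold}
For $n\geq2$ and a modulus $\sigma$, the following are equivalent.
\begin{enumerate}
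\item[(a)] Some domain of class $C^\sigma$ in $\R^n$ has $\dim_P\omega_\Omega=n$.
\item[(b)] There is $f:\Sph\to[1,2]$ with modulus $\sigma$ such that, for all uniformly elliptic $A$, the measure $\omega_{\Omega_f,A}$ vanishes on every set of packing dimension less than $n$.
\item[(c)] Either $n=3$ and $\beta=0$, or $n\geq4$ and $\alpha=0$.
\end{enumerate}
\end{theorem}

The drop beyond this threshold can be quantified. Let $P_n(\sigma)$ be the supremum of $\dim_P\omega_\Omega$ over the domains of class $C^\sigma$ in $\R^n$.

\begin{theorem}\label{thm:value}
For every modulus $\sigma$,
$$
P_3(\sigma)=2+\frac1{1+2\beta},
$$
and a star-shaped domain attains this value. If $n\geq4$, then
$$
n-\frac{(n-1)\alpha}{n-3+2\alpha}\leq P_n(\sigma)\leq n-\frac{(n-1)\alpha}{n-3+2\min(1,\alpha/b_{n-1})}.
$$
\end{theorem}

Thus all H\"older domains in $\R^3$ have $\dim_P\omega_\Omega\leq2$, whereas for $n\geq4$ the value $n-1$ is exceeded in every H\"older class with $\alpha<1$. We do not determine $P_n(\sigma)$ exactly when $n\geq4$ and $0<\alpha<1$. The two estimates for $n-P_n(\sigma)$ have ratio tending to $1$ as $\alpha\to0$. Their relative difference is at most $2(1-b_{n-1})/(n-1)$, which is below $10\%$ by \cite{CS,BJ}.

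For the examples we use the main idea of \cite{GM}: if tiny obstacles are placed on a $\delta$-net, the elliptic measure of a $\delta$-ball is bounded by the capacity of the obstacles it contains. Our obstacles are radial needles attached to the boundary. Their thickness is the critical one from the theory of perforated domains \cite{RT,CM}, so that together they absorb nearly all the measure within a thin layer.

For the converse, a modulus of continuity gives a lower bound for the capacity of any needle. We combine this with a lower bound for the Green function at \emph{all} small scales around almost every boundary point (Proposition \ref{prop:green}), proved by a blow-up that removes one dimension. Smooth averages and subharmonic blow-ups of the Green function, and the comparison of their Riesz measures with harmonic measure, are also used in \cite{BJ}. Our selection of scales is in the spirit of Pliss \cite{Pli}, and the treatment of vertical fibers is in that of Furstenberg \cite{Fur}.

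Section \ref{sec:construction} describes the needles, and Section \ref{sec:elliptic} estimates their elliptic measure. Section \ref{sec:green} proves the bound for the Green function. The three theorems are deduced in Section \ref{sec:proofs}.

\subsection*{Notation}

We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ if also $b\lesssim a$. The ball $B(x,r)$ is open, and $\overline B(x,r)$ is its closure. We use $\ccap(\cdot,\cdot)$ for condenser capacity and, if $n\geq3$, $\Capacity$ for Newtonian capacity. Bi-Lipschitz maps change $\Capacity$ by a bounded factor. Given $\Omega$, we put $\omega_A=\omega_{\Omega,A}$, $\omega=\omega_\Omega$ and
$$
\kappa(x,r)\coloneqq r^{2-n}\ccap\big(B(x,r)\setminus\Omega,B(x,2r)\big).
$$
For $n\geq3$ this is comparable to $r^{2-n}\Capacity(B(x,r)\setminus\Omega)$.

Let $G$ be the Green function of the Laplacian with the same pole as $\omega$, extended by zero and made upper semicontinuous. Away from the pole it is subharmonic with $\Delta G=\omega$, and it vanishes quasi-everywhere (q.e.) on $\Omega^c$. We set $M(x,r)\coloneqq\sup_{B(x,r)}G$. For classical potential theory we refer to \cite{AG,Lan}.

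\section{Construction of the needles}\label{sec:construction}

In this section $n\geq3$. A triple of scales $(\rho,\delta,\ell)$ is \emph{critical} if $T\coloneqq\ell/\delta$ exceeds a large dimensional constant and
$$
\rho=\begin{cases}\delta e^{-T^2}&\text{if }n=3,\\ \delta T^{-2/(n-3)}&\text{if }n\geq4.\end{cases}
$$
A \emph{needle} is the product of a closed ball of $\R^{n-1}$ and a closed interval.

\begin{lemma}\label{lem:needles}
Let $(\rho,\delta,\ell)$ be critical.
\begin{enumerate}
\item[(a)] A needle of radius $\lesssim\rho$ and length $\lesssim\delta$ has capacity $\lesssim\delta^n/\ell^2$.
\item[(b)] Take $Q$ needles of radius $\approx\rho$ and length $\approx\ell$ in a ball of radius $\lesssim\ell$, with axes at mutual distances $\gtrsim\delta$. Their union has capacity $\gtrsim QT^{1-n}\ell^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $n\geq4$, cover the needle by $\approx\delta/\rho$ balls of radius $\approx\rho$. Their total capacity is $\approx\delta\rho^{n-3}=\delta^n/\ell^2$. If $n=3$, take the logarithmic cutoff between the distances $C\rho$ and $C\delta$ from the axis, and multiply it by a cutoff at scale $\delta$ in the last variable. The product has Dirichlet energy $\lesssim\delta/\log(\delta/\rho)=\delta^3/\ell^2$.

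(b) Normalized volume $\mu$ on the union satisfies
$$
\mu(B(y,t))\lesssim\frac{t}{Q\ell}\big(\min(1,t/\rho)^{n-1}+(t/\delta)^{n-1}\big).
$$
Criticality gives $\int_0^\ell\min(1,t/\rho)^{n-1}t^{2-n}\,dt\lesssim\ell^2\delta^{1-n}$. Since $Q\lesssim T^{n-1}$, the potential of $\mu$ at any $y$ is a constant times
$$
\int_0^\infty\mu(B(y,t))\,t^{1-n}\,dt\lesssim\frac{\ell\delta^{1-n}}{Q}+\ell^{2-n}\lesssim\frac{T^{n-1}\ell^{2-n}}{Q}.
$$
This gives the capacity bound.
\end{proof}

Fix a smooth $g:\Sph\to(1,2)$ and let $d(x)\coloneqq\dist(x,\Omega_g^c)$. Given a critical triple and $H\geq1$, choose a maximal $\delta$-separated set $\Xi\subset\Sph$ and put
$$
g^*(\xi)\coloneqq g(\xi)-H\ell\min\big\{1,\big(2-\dist(\xi,\Xi)/\rho\big)_+\big\}.
$$
Then $0\leq g-g^*\leq H\ell$, and
\begin{equation}\label{eq:modulus}
|(g-g^*)(\xi)-(g-g^*)(\xi')|\leq H\ell\min(1,|\xi-\xi'|/\rho).
\end{equation}

\begin{lemma}\label{lem:layer}
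For each integer $J\geq1$ there is $H=H(g,J)$ with the following property. If $\ell$ is small enough and $f\in C(\Sph,[1,2])$ satisfies $\|f-g^*\|_\infty<\ell$, then for $\Omega=\Omega_f$,
\begin{align}
\kappa(x,\ell)&\gtrsim1&&\text{if }3\ell\leq d(x)\leq3(J+1)\ell,\label{eq:thick}\\
\ccap\big(\overline B(x,\delta)\cap\partial\Omega,B(0,4)\big)&\lesssim\delta^n/\ell^2&&\text{if }d(x)>3\ell.\label{eq:thin}
\end{align}
The implicit constants depend only on $n$.
\end{lemma}

\begin{proof}
Write $\hat y=y/|y|$. There is $L=L(g)$ such that $d(y)\leq g(\hat y)-|y|\leq Ld(y)$ for $y\in\Omega_g$ with $|y|\geq1/2$. Take $H=L(3J+4)+1$.

Let $x$ be as in \eqref{eq:thick}. If $y\in B(x,\ell)$ and $\dist(\hat y,\Xi)\leq\rho$, then $|y|\geq g(\hat y)-(H-1)\ell>f(\hat y)$, so $y\notin\Omega$. In local polar coordinates, $B(x,\ell)\setminus\Omega$ therefore contains $Q\approx T^{n-1}$ needles as in Lemma \ref{lem:needles}(b).

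Let $d(x)>3\ell$ and $y\in\overline B(x,\delta)\cap\partial\Omega$. Then $g(\hat y)-f(\hat y)\geq d(y)>2\ell$, which forces $\dist(\hat y,\Xi)<2\rho$. So boundedly many needles as in Lemma \ref{lem:needles}(a) cover all such $y$.
\end{proof}

\section{Elliptic measure of the needles}\label{sec:elliptic}

\subsection{Standard estimates}

Let $w\geq0$ be a bounded solution of $L_Aw=0$ in $\Omega\cap B(x,2r)$ that tends to zero q.e.\ on $\partial\Omega\cap B(x,2r)$. Then
\begin{equation}\label{eq:decay}
\sup_{\Omega\cap B(x,r)}w\leq\big(1-c\,\kappa(x,r)\big)\sup_{\Omega\cap B(x,2r)}w,\qquad c=c(n,\lambda)>0.
\end{equation}
This follows from the maximum principle, because the $L_A$-capacitary potential in $B(x,2r)$ of a compact set $K\subset B(x,r)$ is at least $c\,r^{2-n}\ccap(K,B(x,2r))$ on $B(x,r)$ \cite[Lemma 6.21]{HKM}. Here and below $A$ is extended by the identity outside $\Omega$.

Let $n\geq3$, let $B(x,3r)$ avoid the pole of $G$, and let $K\subset\overline B(x,r)\setminus\Omega$ be compact. Then
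\begin{equation}\label{eq:capgreen}
\omega(K)\lesssim\Capacity(K)\,M(x,2r),\qquad \Capacity(K)\,M(x,r)\lesssim\omega(B(x,2r)).
\end{equation}
Indeed, in $B(x,2r)$ write $G$ as its least harmonic majorant $h$ minus the Green potential of $\omega$. Integrating against the equilibrium measure $\nu$ of $K$ in that ball gives $\omega(K)\leq\int h\,d\nu\leq\omega(B(x,2r))$. Now $\nu(K)\approx\Capacity(K)$, and $M(x,r)\lesssim h\leq M(x,2r)$ on $K$ by Harnack's inequality.

Finally, the spherical means $\bar u(t)$ about $x$ of a subharmonic function $u$ satisfy
\begin{equation}\label{eq:jensen}
\bar u(t)-\bar u(t')=c_n\int_{t'}^t\Delta u(B(x,s))\,s^{1-n}\,ds.
\end{equation}
In particular, $\Delta u(B(x,t))\lesssim t^{n-2}\sup_{B(x,2t)}u$ if $u\geq0$.

\subsection{Upper bound at one scale}

In this subsection the pole is the origin.

\begin{lemma}\label{lem:screen}
Let $n\geq2$ and let $\Omega$ be a domain with $B(0,1/2)\subset\Omega\subset B(0,2)$. Let $d$ be a $1$-Lipschitz function with $d(0)>3(J+1)\ell$ for which \eqref{eq:thick} and \eqref{eq:thin} hold. Then
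$$
\omega_A(\{d\leq3\ell\})\leq(1-c)^J,\qquad\omega_A(\overline B(x,\delta))\leq C\delta^n/\ell^2\quad\text{if }d(x)>3\ell,
$$
where $c,C>0$ depend only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $w(y)=\omega_A^y(\{d\leq3\ell\})$, and let $S_i$ be the supremum of $w$ on $\Omega\cap\{d>3i\ell\}$. The function $w$ tends to zero q.e.\ on $\partial\Omega\cap\{d>3\ell\}$. For $1\leq i\leq J$, \eqref{eq:thick} and \eqref{eq:decay} give $w\leq(1-c)S_i$ on $\Omega\cap\{d=3(i+1)\ell\}$. Hence $S_{i+1}\leq(1-c)S_i$ by the maximum principle, and $w(0)\leq(1-c)^J$.

Now let $d(x)>3\ell$, and let $v$ be the $L_A$-capacitary potential of $K=\overline B(x,\delta)\cap\partial\Omega$ in $B(0,4)$. Then $\omega_A(K)\leq v(0)$, and the measure $\mu=L_Av$ has mass $\|\mu\|\lesssim\ccap(K,B(0,4))$. By Harnack's inequality, $t\coloneqq\inf_{B(0,1/4)}v\approx v(0)$. Poincar\'e's inequality and the equation tested with $\min(v,t)$ give
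$$
t^2\lesssim\int|\nabla\min(v,t)|^2\lesssim t\|\mu\|.
$$
So $v(0)\lesssim\|\mu\|$, and \eqref{eq:thin} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:step}
Let $n\geq3$, $k\geq1$, and let $g:\Sph\to(1,2)$ be smooth. There are $H$ and $C$, depending only on $g$ and $k$, with the following property. For every critical triple with $\ell\leq1/C$ and every $f\in C(\Sph,[1,2])$ with $\|f-g^*\|_\infty<\ell$, there is a closed set $Z\subset\partial\Omega_f$ such that
$$
\omega_A(Z)\leq2^{-k},\qquad\omega_A(\overline B(x,\delta))\leq C\frac{\delta^n}{\ell^2},\qquad\omega(\overline B(x,\delta))\leq C\frac{\delta^n}{\ell}
$$
for all $x\in\partial\Omega_f\setminus Z$ and all $A$ with $\lambda\leq k$.
\end{proposition}

\begin{proof}
Choose $J$ with $(1-c)^J\leq2^{-k}$, where $c$ is the constant of Lemma \ref{lem:screen} for $\lambda=k$. Take $H$ from Lemma \ref{lem:layer} and $Z=\partial\Omega_f\cap\{d\leq3\ell\}$. Lemma \ref{lem:screen} gives the first two estimates.

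The domains $\Omega_{g+\ell}\supset\Omega_f$ satisfy a uniform exterior ball condition, and $B(x,2\delta)$ lies within $(H+4)\ell$ of $\partial\Omega_{g+\ell}$. Comparing Green functions, we get $M(x,2\delta)\leq C\ell$. The third estimate follows from \eqref{eq:capgreen} and \eqref{eq:thin}.
\end{proof}

\section{The Green function at every small scale}\label{sec:green}

Throughout this section, $n\geq3$ and $\Omega$ is of class $C^\sigma$ for some modulus $\sigma$. Constants may depend on $\Omega$. Our aim is the following estimate.

\begin{proposition}\label{prop:green}
For $\omega$-almost every $x$,
$$
\limsup_{r\to0}\frac{\log M(x,r)}{\log r}\leq2-b_{n-1}.
$$
\end{proposition}

The boundary is a finite union of \emph{patches} $\Gamma=\{\Psi(\xi,\zeta(\xi)):|\xi|\leq r_0\}$. We may assume that, on an open box containing $\Psi^{-1}(\Gamma)$, the map $\Psi$ satisfies \eqref{eq:chart}, is $\Lambda$-bi-Lipschitz and has uniformly continuous differential. We call $\xi$ the \emph{base} and $t$ the \emph{height} of $\Psi(\xi,t)$. A point is \emph{below} another if it has the same base and its height is not larger. A \emph{column} is the set of points whose base lies in a given cube.

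We also use that null sets of harmonic measure are local. A Brownian path that leaves an open set $D$ at a point of an open set $W$ stays in $W$ from some rational time until it leaves $D$. By the Markov property, a Borel subset of $W$ that is null for every component of $D\cap W$ is therefore null for $D$.

\subsection{Two local lemmas}

The first lemma is where Bourgain's constant in dimension $n-1$ enters.

\begin{lemma}\label{lem:cylinder}
Let $\gamma>2-b_{n-1}$, $\eta>0$ and $\theta_l\to0$. There is an integer $m\geq1$ with the following property. Let $u\geq0$ be subharmonic in $B(0,7)$, let $e$ be a unit vector, and let $E\subset\overline B(0,1)$ be Borel. Suppose that for all $y\in E$,
\begin{enumerate}
\item[(i)] $u\leq t^\gamma$ on $B(y,t)\cap B(0,7)$ for $8^{-m}\leq t\leq8$;
\item[(ii)] $u\leq\theta_l$ on $B(y+te,8^{-l}/2)$ for $|t|\leq1$ and $1\leq l\leq m$.
\end{enumerate}
Then $\Delta u(E)\leq\eta$.
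\end{lemma}

\begin{proof}
Suppose that there are counterexamples $u_m,E_m$ for every $m$, with $e=e_n$ after a rotation. By (i), $0\leq u_m\leq8^\gamma$. Along a subsequence, $u_m$ converges in $L^1_{\rm loc}$ to a bounded subharmonic $u\geq0$, and $\overline{E_m}$ converges in the Hausdorff metric to a compact set $E$. The measures $\Delta u_m$ converge weakly to $\mu=\Delta u$, so $\mu(E)\geq\eta$. By the sub-mean value inequality, $u$ and $E$ satisfy (i) and (ii) for every $m$.

Thus $\mu(B(y,t))\lesssim t^{n-2+\gamma}$ for $y\in E$ and $t\leq1$. Since $n-2+\gamma>n-b_{n-1}$,
\begin{equation}\label{eq:frostman}
\mu(E\cap Y)=0\quad\text{whenever }\dim_\HH Y\leq n-b_{n-1}.
\end{equation}
Moreover, $u=0$ on $E+[-1,1]e_n$. Choose a compact $E'\subset E$ with $\mu(E')>0$ whose last coordinates lie in the interior of a closed interval $I$ of length $1$. Let $S$ be the projection of $E'$ to $\R^{n-1}$. Then $u=0$ on $K\coloneqq S\times I\subset\overline B(0,2)$.

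In $B=B(0,6)$ write $u=h-G_B\mu$, where $G_B\mu$ is the Green potential and $h\geq0$ is harmonic. There is a finite measure $\nu$ on $\partial B(0,3)$ with $G_B\nu=h$ in $B(0,3)$. The potentials of $\mu$ and $\nu$ agree on $K$, so their balayages onto $K$ coincide. Balayage does not move the mass at regular points of $K$, and $\mu$ does not charge the polar set of irregular points because $u$ is bounded. Hence
\begin{equation}\label{eq:balayage}
\mu|_K\leq\int\omega^x_{B\setminus K}\,d\nu(x).
\end{equation}

By the definition of $b_{n-1}$, there is a Borel set $S_0$ with $\dim_\HH S_0\leq n-1-b_{n-1}$ that carries the harmonic measure of every component of $\{|\xi|<6\}\setminus S$. Let $W=B\cap\{x_n\in\operatorname{int}I\}$. A Brownian path that leaves $W\setminus K$ at a point of $W$ does so when its projection to $\R^{n-1}$ first hits $S$. Almost surely this point lies in $S_0\times I$. By locality and \eqref{eq:balayage}, $\mu|_{E'}$ is carried by $S_0\times I$. This set has Hausdorff dimension at most $n-b_{n-1}$, contrary to \eqref{eq:frostman}.
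\end{proof}

The second lemma will supply hypothesis (ii).

\begin{lemma}\label{lem:below}
For each $\eta>0$ there is a sequence $\theta_l\to0$ with the following property. Let $y$ belong to a patch $\Gamma$, let $r$ be small, $a>0$ and $l\geq1$. Suppose that
$$
M(y,t)\leq a\,t/r\quad\text{and}\quad\omega(B(y,t))\geq\eta\,a\,r^{n-2}(t/r)^{n+1}\qquad\text{for }8^{-l-2}r\leq t\leq r.
$$
Then $M(z,8^{-l}r)\leq\theta_lM(z,r)$ for every $z$ below $y$ with $\dist(z,\Gamma)\leq2r$.
\end{lemma}

\begin{proof}
Let $t_i=8^{-i}r$, and let $as_i$ be the mean of $G$ over $\partial B(y,t_i)$. By \eqref{eq:jensen} and the hypotheses, $s_i$ is nonincreasing and
\begin{equation}\label{eq:si}
c\,\eta\,8^{-3i}\leq s_i\leq8^{-i}\qquad\text{for }0\leq i\leq l+1.
\end{equation}
Also, $M(y,2t_i)\lesssim as_{i-1}$ by subharmonicity, and $\omega(B(y,t_i))\gtrsim at_i^{n-2}(s_i-s_{i+1})$ by \eqref{eq:jensen}. With $q_i=s_i/s_{i-1}$, \eqref{eq:capgreen} gives
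$$
\kappa(y,t_i)\gtrsim\frac{s_i-s_{i+1}}{s_{i-1}}=q_i(1-q_{i+1})\qquad\text{for }1\leq i\leq l.
$$

Let $\Theta_l$ be the infimum of $\sum_{i=1}^lq_i(1-q_{i+1})$ over all nonincreasing sequences that satisfy \eqref{eq:si}. We claim that $\Theta_l\to\infty$. Otherwise a diagonal argument gives an infinite such sequence with $q_i(1-q_{i+1})\to0$. By the lower bound in \eqref{eq:si}, $q_i$ does not tend to $0$. So there is $\varepsilon\in(0,1/2)$ with $q_i\geq\varepsilon$ infinitely often. For large $i$, the inequality $q_i\geq\varepsilon$ implies $q_{i+1}\geq1/2$. Thus $q_i\geq1/2$ eventually, and then $q_i\to1$. This contradicts the upper bound in \eqref{eq:si}.

Downward translation in the chart maps $B(y,t_i)\setminus\Omega$ into $B(z,\Lambda^2t_i)\setminus\Omega$ and is $\Lambda^2$-bi-Lipschitz. Hence $\kappa(z,\Lambda^2t_i)\gtrsim\kappa(y,t_i)$. Apply \eqref{eq:decay} at $z$ with the radii $\Lambda^2t_i$, $i\leq l$, omitting the boundedly many with $2\Lambda^2t_i>r$. We get the conclusion with $\theta_l=Ce^{-c\Theta_l}$.
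\end{proof}

\subsection{Iteration over scales}

\begin{proof}[Proof of Proposition \ref{prop:green}]
Fix $\gamma>2-b_{n-1}\geq1$, $\varepsilon\in(0,1)$, and $N$ with $2N\varepsilon>n+\gamma+3$. Define
$$
U(x,r)\coloneqq r^{-n}\int\big(1+|x-y|^2/r^2\big)^{-N}G(y)\,dy.
$$
Comparing kernels and using subharmonicity, we have for $x,y\in\partial\Omega$, fixed $R$ and small $r$,
\begin{equation}\label{eq:U}
\begin{gathered}
U(x,r)\lesssim(1+|x-y|/r)^{2N}U(y,r),\qquad U(x,r/8)\approx U(x,r),\\
M(x,Rr)\leq C_R\,U(x,r).
\end{gathered}
\end{equation}
Let $\psi(y)=(1+|y|^2)^{1-N}/(2N-2)$. The $r$-derivative of the kernel of $U$ is $r^{1-n}\Delta_y[\psi((y-x)/r)]$. Since $\Delta G\leq\omega$ in $\R^n$, it follows that
\begin{equation}\label{eq:dU}
U(x,r)-U(x,r/8)\lesssim r^{2-n}\int(1+|x-y|/r)^{2-2N}\,d\omega(y).
\end{equation}

Let $\eta>0$ be small. Take $(\theta_l)$ from Lemma \ref{lem:below}, and then $m$ from Lemma \ref{lem:cylinder}. Constants below are independent of $\eta$ and $m$ unless they are written $C_\eta$. Put $s=1/(m+2N)$ and
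$$
v_j(x)\coloneqq8^{j\gamma}U(x,8^{-j}),\qquad w_j\coloneqq\max_{j\leq i\leq j+m+2}v_i,\qquad Y_j\coloneqq\int w_j^{-s}\,d\omega.
$$
Let $F_j=\{x\in\partial\Omega:v_j(x)=w_j(x)\}$. We claim that, for large $j$,
\begin{equation}\label{eq:claim}
\int_{F_j}w_j^{-s}\,d\omega\leq C\eta\,Y_j+C_\eta.
\end{equation}

Write $r=8^{-j}$. By \eqref{eq:U}, every $y\in F_j$ satisfies
\begin{equation}\label{eq:pliss}
M(y,t)\leq C_1U(y,r)(t/r)^\gamma\qquad\text{for }8^{-m-2}r\leq t\leq8r.
\end{equation}
The points with $v_j>1$ contribute at most $1$ to the integral in \eqref{eq:claim}. Call a point $y\in F_j$ with $v_j(y)\leq1$ \emph{heavy} if
$$
\omega(B(y,t))\geq\eta\,C_1U(y,r)\,r^{n-2}(t/r)^{n+1}\qquad\text{for all }t\leq r,
$$
and \emph{light} otherwise. Divide each patch $\Gamma$ into columns over a grid of cubes of diameter $8^{-m}r/(4\Lambda)$. A heavy point of $\Gamma$ is a \emph{tip} if no heavy point of $\Gamma$ in its column is higher by $\Lambda r$ or more. We estimate the three kinds of points separately.

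\smallskip
\emph{Tips.} The tips in one column lie in a ball $B(y,Cr)$ centered at one of them. By \eqref{eq:jensen} and \eqref{eq:U}, their contribution to \eqref{eq:claim} is
$$
\lesssim r^{n-2}U(y,r)\,v_j(y)^{-s}=r^{n-2+\gamma}v_j(y)^{1-s}\leq r^{n-1}.
$$
There are at most $C_\eta r^{1-n}$ columns, so all the tips contribute at most $C_\eta$.

\smallskip
\emph{Light points.} Fix $x\in F_j$. Consider the light points of $\overline B(x,r)$ for which the defining inequality fails at some $t\in(2^{-i-1}r,2^{-i}r]$. They are covered by $\lesssim2^{in}$ balls of radius $2^{-i-1}r$ centered at such points, each of measure $\lesssim\eta\,2^{-i(n+1)}r^{n-2}U(x,r)$. Summing over $i\geq0$, the light points of $\overline B(x,r)$ have measure $\lesssim\eta\,r^{n-2}U(x,r)$.

\smallskip
\emph{Heavy points that are not tips.} Again fix $x\in F_j$, and let $E$ be the set of these points in $\Gamma\cap\overline B(x,r)$, which we assume nonempty. Let $e$ be the direction of $\partial_n\Psi$ at $\Psi^{-1}(x)$. For $y\in E$, choose a heavy $y^+\in\Gamma$ in the same column that is higher by at least $\Lambda r$. We have $|\partial_n\Psi|\geq1/\Lambda$, and $D\Psi$ is uniformly continuous. So each point $y+te$ with $|t|\leq r$ is within
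$$
8^{-m}r/4+o(r)\leq8^{-m}r/2
$$
of a point $z$ below $y^+$, once $j$ is large. By \eqref{eq:pliss}, Lemma \ref{lem:below} applies at $y^+$ with $a=C_1U(y^+,r)$. It gives
$$
M(y+te,8^{-l}r/2)\leq M(z,8^{-l}r)\leq\theta_lM(x,4r)\qquad\text{for }1\leq l\leq m.
$$
Together with \eqref{eq:U} and \eqref{eq:pliss}, this shows that $u=G(x+r\,\cdot)/(C_2U(x,r))$ and $(E-x)/r$ satisfy the hypotheses of Lemma \ref{lem:cylinder} for a suitable constant $C_2$. Hence $\omega(E)\lesssim\eta\,r^{n-2}U(x,r)$.

\smallskip
Let $\{x_i\}$ be a maximal $r$-separated subset of $F_j$. On $F_j\cap\overline B(x_i,r)$ we have $w_j=v_j\approx v_j(x_i)$. So the last two kinds of points contribute at most
\begin{equation}\label{eq:sum}
C\eta\sum_ir^{n-2}U(x_i,r)\,v_j(x_i)^{-s}.
\end{equation}
Since $x_i\in F_j$, we have $U(x_i,r/8)\leq U(x_i,r)/8$, so the right side of \eqref{eq:dU} bounds $U(x_i,r)$ up to a constant. Moreover, \eqref{eq:U} gives $w_j(y)\leq C^{m+3}(1+|x_i-y|/r)^{2N}v_j(x_i)$ for $y\in\partial\Omega$. By the choice of $s$,
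$$
v_j(x_i)^{-s}\lesssim(1+|x_i-y|/r)\,w_j(y)^{-s}.
$$
Therefore \eqref{eq:sum} is
$$
\lesssim\eta\int\sum_i(1+|x_i-y|/r)^{3-2N}w_j(y)^{-s}\,d\omega(y)\lesssim\eta\,Y_j,
$$
because $2N-3>n$. This proves \eqref{eq:claim}.

Outside $F_j$ we have $w_{j+1}\geq w_j$, and on $F_j$ we have $w_{j+1}\geq v_{j+1}\geq w_j/C$. Since $C^s-1\lesssim s$, \eqref{eq:claim} yields
$$
Y_{j+1}\leq(1+C\eta s)Y_j+C_\eta\leq8^{\varepsilon s/2}Y_j+C_\eta,
$$
provided that $\eta$ was chosen small enough. Thus $Y_j\leq C_\eta8^{j\varepsilon s/2}$, and Chebyshev's inequality gives $\omega(\{w_j\leq8^{-j\varepsilon}\})\leq C_\eta8^{-j\varepsilon s/2}$. As $w_j\leq C_\eta v_j$, the Borel--Cantelli lemma shows that almost every $x$ has $U(x,r)\geq c(x)r^{\gamma+\varepsilon}$ for small $r$, with $c(x)>0$.

Finally, $G$ is integrable, so $U(x,r)\lesssim M(x,r^{1-\varepsilon})+r^{2N\varepsilon-n}$. The last term is $o(r^{\gamma+\varepsilon})$. Hence the upper limit in the proposition is at most $(\gamma+\varepsilon)/(1-\varepsilon)$ almost everywhere. Let $\varepsilon\to0$ and $\gamma\to2-b_{n-1}$ along sequences.
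\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We use the following fact about a finite Borel measure $\mu$. If
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\mu(\overline B(x,r))}{\varphi(r)}=0\qquad\text{for $\mu$-almost every }x,
\end{equation}
then $\mu$ vanishes on all sets of $\sigma$-finite $\PP^\varphi$-measure. Indeed, such a set is a countable union of sets $E$ with $\PP_0^\varphi(E)<\infty$. By Vitali's covering theorem \cite[Theorem 2.8]{Mat}, almost all of $E$ is covered by disjoint, arbitrarily small balls $\overline B(x_i,r_i)$ with $x_i\in E$ and measure at most $\varepsilon\varphi(2r_i)$. So $\mu(E)\leq\varepsilon\PP_0^\varphi(E)$ for every $\varepsilon>0$.

\subsection{The optimal gauge}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Call a domain containing the origin \emph{$k$-good} if there is $\delta<1/k$ such that
$$
\omega_A\big(\{x:\omega_A(\overline B(x,\delta))>\varphi(\delta)/k\}\big)\leq2^{-k}\qquad\text{for all $A$ with }\lambda\leq k,
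$$
the pole being the origin. If a domain is $k$-good for every $k$, then each $\omega_A$ satisfies \eqref{eq:density} by the Borel--Cantelli lemma. It remains to find such domains.

Let $n\geq3$, and let $\UU_k$ be the interior in $C(\Sph,[1,2])$ of the set of $f$ for which $\Omega_f$ is $k$-good. Given a smooth $g$ with values in $(1,2)$, take $H$ and $C$ from Proposition \ref{prop:step}. Fix $\ell$ as small as we like. By the hypothesis on $\varphi$, there are arbitrarily small $\delta$ with $C\delta^n/\ell^2\leq\varphi(\delta)/k$. For the corresponding critical triple, $g^*\in\UU_k$ and $\|g^*-g\|_\infty\leq H\ell$. So each $\UU_k$ is open and dense, and Baire's theorem applies.

Let $n=2$. Start from $\Omega_0=B(0,1)$ and $\rho_0=1/4$. At stage $k\geq1$, let $d=\dist(\cdot,\Omega_{k-1}^c)$, and let $c,C$ be the constants of Lemma \ref{lem:screen} for $\lambda=k$. Choose, in this order,
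\begin{itemize}
\item $J$ with $(1-c)^J\leq2^{-k}$;
\item $\ell$ with $(3J+5)\ell\leq\rho_{k-1}/2$;
\item $\delta<1/k$ with $T=\ell/\delta$ large and $C\delta^2/\ell^2\leq\varphi(\delta)/k$.
\end{itemize}
Put $\rho_k=\delta e^{-T^2}$. Obtain $\Omega_k$ from $\Omega_{k-1}$ by removing the discs $\overline B(z,\rho_k)$ with $z\in\delta\Z^2$ and $\ell\leq d(z)\leq(3J+4)\ell$. Then $\Omega_k^c$ lies within $\rho_{k-1}/2$ of $\Omega_{k-1}^c$, and $\rho_k\leq\rho_{k-1}/2$. Let $\Omega$ be the component of the interior of $\bigcap_k\Omega_k$ that contains $0$. It contains $B(0,3/4)$, and its boundary lies within $\rho_k$ of $\Omega_k^c$ for every $k$.

We check the hypotheses of Lemma \ref{lem:screen} for $\Omega$ with the data of stage $k$. If $d(x)>3\ell$, then boundedly many discs of radius $2\rho_k$ cover $\overline B(x,\delta)\cap\partial\Omega$. Each has capacity $\lesssim T^{-2}$ in $B(0,4)$, which gives \eqref{eq:thin}. For $x$ as in \eqref{eq:thick}, let $\mu$ be normalized area on the discs of stage $k$ centered in $B(x,\ell/2)$. Then
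$$
\mu(B(y,t))\lesssim T^{-2}\min(1,t/\rho_k)^2+(t/\ell)^2.
$$
So the Green potential of $\mu$ in $B(x,2\ell)$ is $\lesssim\int_0^{4\ell}\mu(B(y,t))\,dt/t\lesssim1$, which gives \eqref{eq:thick}. Hence $\Omega$ is $k$-good for every $k$.
\end{proof}

\subsection{Examples with a given modulus}

Put
$$
\tau\coloneqq1-\frac{1}{1+2\beta}\quad\text{if }n=3,\qquad\tau\coloneqq\frac{(n-1)\alpha}{n-3+2\alpha}\quad\text{if }n\geq4.
$$

\begin{proposition}\label{prop:lower}
Let $n\geq3$ and $\tau<1$. There is $f:\Sph\to[1,2]$ with modulus $\sigma$ such that $\omega_{\Omega_f}$ vanishes on all sets of packing dimension less than $n-\tau$, and every $\omega_{\Omega_f,A}$ vanishes on all sets of packing dimension less than $n-2\tau$.
\end{proposition}

\begin{proof}
Let $X$ be the set of $f:\Sph\to[1,2]$ with $|f(\xi)-f(\xi')|\leq\sigma(|\xi-\xi'|)$. It is complete in the uniform metric. Average $f\in X$ smoothly over rotations close to the identity, and take a convex combination with the constant $3/2$. This shows that the smooth $g:\Sph\to(1,2)$ having modulus $(1-\varepsilon)\sigma$ for some $\varepsilon>0$ are dense in $X$.

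Fix such a $g$ and $k\geq1$, and take $H$ and $C$ from Proposition \ref{prop:step}. Let $\rho\to0$ along a sequence that realizes the lower limit defining $\beta$ if $n=3$, or $\alpha$ if $n\geq4$. Put $\ell=\varepsilon\sigma(\rho)/H$, and choose $\delta$ so that $(\rho,\delta,\ell)$ is critical, as follows.
\begin{itemize}
\item If $n=3$, then $\beta<\infty$ and $\ell=(\log(1/\rho))^{-\beta+o(1)}$. The equation $Te^{T^2}=\ell/\rho$ gives $T^2\sim\log(1/\rho)$, so $\delta=(\log(1/\rho))^{-\beta-1/2+o(1)}$.
\item If $n\geq4$, then $\ell=\rho^{\alpha+o(1)}$ with $\alpha<1$, and $\delta^{n-1}=\ell^2\rho^{n-3}$.
\end{itemize}
In both cases $\ell\to0$, $T\to\infty$ and $\ell=\delta^{\tau+o(1)}$. Concavity gives $\sigma(\rho)\min(1,t/\rho)\leq\sigma(t)$, so $g^*\in X$ for small $\rho$ by \eqref{eq:modulus}.

By Proposition \ref{prop:step}, every $f$ in an open dense subset of $X$ therefore admits $\delta<1/k$ and a set $Z$ such that
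$$
\omega_A(Z)\leq2^{-k},\qquad\omega_A(\overline B(x,\delta))\leq\delta^{n-2\tau-1/k},\qquad\omega(\overline B(x,\delta))\leq\delta^{n-\tau-1/k}
$$
for $x\in\partial\Omega_f\setminus Z$ and $\lambda\leq k$. By Baire's theorem some $f$ has this property for every $k$. By the Borel--Cantelli lemma, \eqref{eq:density} holds with $\varphi(r)=r^s$ for $\omega$ if $0<s<n-\tau$, and for every $\omega_A$ if $0<s<n-2\tau$.
\end{proof}

\subsection{The dimension drop}

\begin{proof}[Proof of Theorem \ref{thm:value}]
The lower bounds say that $P_n(\sigma)\geq n-\tau$. A star-shaped example is given by Proposition \ref{prop:lower} if $\tau<1$, and by a ball if $\tau=1$.

For the upper bounds we may assume that $\tau>0$. Let $\Omega$ be of class $C^\sigma$, fix a patch $\Gamma$ and $0<b<b_{n-1}$, and put
$$
E_k\coloneqq\{x\in\Gamma:M(x,r)\geq r^{2-b}\text{ for all }r\leq1/k\}.
$$
By Proposition \ref{prop:green}, these sets cover almost all of $\Gamma$. Since packing dimension is countably stable and at most upper box dimension, it suffices to bound the upper box dimension of each $E_k$.

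We claim that if $(\rho,\delta,\ell)$ is critical, $\ell$ is small and $C_0\sigma(\rho)\leq\ell^b$, then
\begin{equation}\label{eq:cover}
E_k\text{ is covered by }\lesssim\delta^{-n}\ell^b\text{ balls of radius }\delta.
\end{equation}
Divide $\Gamma$ into columns over a grid of cubes $I$ of side $\delta$, and let $\xi_I$ maximize $\zeta$ on $\overline I$. Call the point of $\Gamma$ with base $\xi\in I$ \emph{deep} if $\zeta(\xi)\leq\zeta(\xi_I)-\ell^b$. There are $\lesssim\delta^{1-n}$ columns and $\ell^b\geq\delta$, so the points that are not deep can be covered as in \eqref{eq:cover}.

If the point with base $\xi\in I$ is deep, then $\zeta(\xi')\geq\zeta(\xi_I)-C_0\sigma(\rho)\geq\zeta(\xi)$ whenever $|\xi'-\xi_I|\leq\rho$. So $\Psi$ maps the needle
$$
\{|\xi'-\xi_I|\leq\rho\}\times[\zeta(\xi)-\ell,\zeta(\xi)]
$$
into $\Omega^c$. Let $x\in E_k$, and suppose that $Q$ columns contain deep points of $\overline B(x,\ell)$. Choose a fixed proportion of these columns that are pairwise nonadjacent. Lemma \ref{lem:needles}(b), applied to their needles, and \eqref{eq:capgreen} give
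$$
QT^{1-n}\ell^{n-2}\lesssim\Capacity\big(\overline B(x,C\ell)\setminus\Omega\big)\lesssim\ell^{b-2}\,\omega(B(x,2C\ell)).
$$
The deep points of $\overline B(x,\ell)$ are thus covered by $\lesssim QT\lesssim\delta^{-n}\ell^b\,\omega(B(x,2C\ell))$ balls of radius $\delta$. Summing over a maximal $\ell$-separated subset of $E_k$ proves \eqref{eq:cover}.

Let $n=3$ and $0<\beta'<\beta$. For small $\ell$ take $T=\ell^{-b/(2\beta')}$, so that $\delta=\ell^{1+b/(2\beta')}$. As $\log(1/\rho)\geq T^2$, we have $\sigma(\rho)=o(T^{-2\beta'})=o(\ell^b)$. Hence \eqref{eq:cover} holds for all small $\delta$, and
$$
\dim_P\omega\leq3-\frac{b}{1+b/(2\beta')}.
$$
By the Jones--Wolff theorem $b_2=1$, so we may let $b\to1$ and $\beta'\to\beta$.

Let $n\geq4$ and $0<\alpha'<\min(\alpha,b)$. For small $\ell$ take $\rho=\ell^{b/\alpha'}$ and $\delta^{n-1}=\ell^2\rho^{n-3}$. This triple is critical, and $\sigma(\rho)=o(\rho^{\alpha'})=o(\ell^b)$. Now \eqref{eq:cover} gives
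$$
\dim_P\omega\leq n-\frac{(n-1)\alpha'}{n-3+2\alpha'/b}.
$$
If $\alpha\leq b_{n-1}$, let $b\to b_{n-1}$ and $\alpha'\to\alpha$. If $\alpha>b_{n-1}$, the asserted bound is $n-\alpha$. It holds because $\lesssim\delta^{-n}\sigma(\delta)$ balls of radius $\delta$ cover the whole boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Proposition \ref{prop:lower} with $\tau=0$ shows that (c) implies (b), and clearly (b) implies (a). For $n\geq3$, Theorem \ref{thm:value} shows that (a) implies (c). For $n=2$, every boundary point of a domain of class $C^\sigma$ has a neighborhood $W$ such that $\Omega\cap W$ is simply connected. Housworth's theorem and the locality of null sets give $\dim_P\omega_\Omega\leq1$, so (a) fails.
\end{proof}

\end{document}
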